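\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks = true]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ovK}{{\overline{\K}}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\tcN}{{\widetilde{\mathcal{N}}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\BC}{\mathsf{BC}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Irr}{\mathsf{Irr}}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
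\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[K-theory and the modular Lusztig--Vogan bijection]{Equivariant K-theory and the modular Lusztig--Vogan bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Lusztig--Vogan bijection matches the dominant weights of a reductive group with the irreducible equivariant vector bundles on its nilpotent orbits. Achar, Hardesty and Riche proved that it is the same in pretty good characteristic as in characteristic $0$, using exotic sheaves and Slodowy slices over a discrete valuation ring.

We give a short proof of their theorem, in full generality, by a computation in the Grothendieck group of the nilpotent cone. The filtration of this group by supports is spanned by direct images of vector bundles on Jacobson--Morozov resolutions, and the formula for these classes does not involve the characteristic. The comparison of centralizers and their representation rings, an input to the original proof, becomes a consequence.
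\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lusztig--Vogan bijection}

Let $\O$ be a complete discrete valuation ring whose residue field $\F$ is algebraically closed of characteristic $p>0$ and whose fraction field $\K$ has characteristic $0$. Let $G$ be a split connected reductive group over $\O$ for which $p$ is pretty good (see~\S\ref{ss:groups}), with Lie algebra $\fg$ and set of dominant weights $\bX^+$. The letter $\bk$ will stand for either $\F$ or an algebraic closure $\ovK$ of $\K$.

Write $\Omega_\bk$ for the set of pairs $(\scO,\cV)$ consisting of a nilpotent orbit $\scO \subset \fg_\bk$ and an isomorphism class $\cV$ of irreducible $G_\bk$-equivariant vector bundles on $\scO$. The \emph{Lusztig--Vogan bijection}
\begin{equation}\label{eqn:lv}
\bX^+ \simto \Omega_\bk, \qquad \lambda \mapsto (\scO^\bk_\lambda, \cV^\bk_\lambda)
\end{equation}
was predicted by Lusztig~\cite{lusztig} and Vogan~\cite{vogan}. It was constructed by Bezrukavnikov~\cite{bez} in characteristic $0$, and the construction was extended to positive characteristic by Achar~\cite{achar-pcoh}. Given a point $y \in \scO_\lambda^\bk$, the fiber of $\cV_\lambda^\bk$ at $y$ is a simple module for the centralizer of $y$, which we denote by $L_\lambda^\bk$.

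Achar, Hardesty and Riche~\cite{ahr} showed that~\eqref{eqn:lv} does not depend on $\bk$. The three statements below are their results. Our purpose is to give a simpler proof of all three.

\subsection{Comparison of orbits}

The Bala--Carter classification provides a bijection $\BC$ from the nilpotent orbits over $\ovK$ to those over $\F$.

\begin{thm}\label{thm:orbits}
The orbits $\BC(\scO^\ovK_\lambda)$ and $\scO^\F_\lambda$ coincide for every $\lambda \in \bX^+$.
\end{thm}

\subsection{Comparison of representations of centralizers}

Following McNinch, an element $x \in \fg$ is called a \emph{balanced nilpotent section} if $x_\ovK$ is nilpotent and the orbits of $x_\ovK$ and $x_\F$ have the same dimension.

\begin{prop}\label{prop:decomp}
Every nilpotent $G_\ovK$-orbit contains $x_\ovK$ for some balanced nilpotent section $x$. For any balanced nilpotent section $x$, with scheme-theoretic centralizer $Z \subset G$, the following hold.
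\begin{enumerate}
\item We have $G_\F \cdot x_\F = \BC(G_\ovK \cdot x_\ovK)$, the group scheme $Z$ is smooth over $\O$, and the number of connected components of $Z_\F$ is prime to $p$.
\item The decomposition map $d_Z : \sK(Z_\ovK) \to \sK(Z_\F)$ is an isomorphism.
\item There is a unique bijection $b : \Irr(Z_\ovK) \simto \Irr(Z_\F)$ such that
\[
d_Z[V] = [\Delta(b(V))] \qquad \text{for all $V \in \Irr(Z_\ovK)$.}
\]
\end{enumerate}
\end{prop}

Here $\sK({-})$ is the Grothendieck group of representations, $\Irr({-})$ is the set of simple modules, and $\Delta(S)$ is the standard module with top $S$ for the reductive quotient of $Z_\F$ (see~\S\ref{ss:standard}). After choosing one section for each orbit, $\BC$ and the maps $b$ combine into a bijection
\begin{equation}\label{eqn:omega}
\Omega_\ovK \simto \Omega_\F.
\end{equation}

\begin{thm}\label{thm:main}
For any choice of sections, the following triangle is commutative:
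\[
\begin{tikzcd}
& \bX^+ \ar[dl, "\eqref{eqn:lv}"'] \ar[dr, "\eqref{eqn:lv}"] & \\
\Omega_\ovK \ar[rr, "\eqref{eqn:omega}"'] & & \Omega_\F.
\end{tikzcd}
\]
That is, in addition to Theorem~\ref{thm:orbits} we have $b(L^\ovK_\lambda) = L^\F_\lambda$ for all $\lambda \in \bX^+$.
\end{thm}

\subsection{The support filtration}

The equivariant Grothendieck group of the nilpotent cone has a basis indexed by $\bX^+$, coming from line bundles on the Springer resolution. This identifies the groups for $\ovK$ and $\F$. Both groups are filtered by supports, and the main point is that the filtrations agree.

Each orbit closure has a resolution $G \times^P \fu$, where $\fu$ is a $P$-module in which $P/Z$ is open and $Z$ is the centralizer. Since $\fu$ is a vector space, every representation of $Z$ is the restriction of a virtual representation of $P$. Hence direct images of vector bundles from these resolutions span the filtration. A Koszul complex computes these direct images by a formula that involves only the root datum. The theorem then follows from the unitriangularity built into~\eqref{eqn:lv}.

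\subsection{Relation to earlier work}

The proof in~\cite{ahr}, the only one we know of, constructs an exotic t-structure over $\O$, uses it to reduce simple perverse-coherent sheaves modulo $p$, and finds the supports of the reductions with integral Slodowy slices. It also needs to know beforehand that $d_Z$ is an isomorphism. That fact is obtained from~\cite{ahr-disconn} and from Hardesty's comparison of component groups~\cite{hardesty}, which rests on their determination by McNinch and Sommers. None of these steps is used here. We take from~\cite{ahr-disconn} only the standard modules over a field, which occur in the statement of Proposition~\ref{prop:decomp}. We do not reprove the results of~\cite{ahr} about integral exotic sheaves or reduced standard objects, since these objects never appear.

Our tools have precedents over $\C$. Computing the Lusztig--Vogan bijection in K-theory from resolutions of orbit closures goes back to Achar~\cite{achar-phd, achar-rt}; see also Ostrik~\cite{ostrik} and Rush~\cite{rush}. Adams and Vogan~\cite[\S8]{av} use Jacobson--Morozov resolutions to span the support filtration for any complex reductive group. Lemmas~\ref{lem:formula}--\ref{lem:filtration} are versions of these known facts, with proofs valid in characteristic $p$. In particular, the argument for Lemma~\ref{lem:surj} is the one used in that literature (see~\cite[\S1]{cook} for a recent account). The final step, which compares two triangularity properties of $d_Z$, is adapted from the proof of~\cite[Proposition~6.5]{ahr}.

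We add two observations. First, the spanning classes are independent of the characteristic, and this suffices to compare the bijections and to show that $d_Z$ is invertible. Second, the required facts about component groups follow from the injectivity of $d_Z$, with no case analysis.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} lists the standard facts we use. Section~\ref{sec:filtration} is the core of the argument and takes place entirely over fields. Section~\ref{sec:balanced} identifies the isomorphism found there with $d_Z$. A reader who takes the existence of~\eqref{eqn:omega} for granted can stop at that point (see Remark~\ref{rmk:stop}). Section~\ref{sec:agreement} constructs~\eqref{eqn:omega} and completes the proofs.

\subsection{Conventions}

Subscripts $\F$, $\ovK$, $\bk$ denote base change, and are dropped in arguments that involve a single field. Modules over a field are finite-dimensional. Direct images are derived. The adjoint action is written $g \cdot y$.

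\section{Notation and preliminaries}
\label{sec:prelim}

\subsection{Reductive groups and Grothendieck groups}
\label{ss:groups}

Fix a split maximal torus $T \subset G$, with root datum $(\bX,\bX^\vee,R,R^\vee)$ and Weyl group $W$. That $p$ is \emph{pretty good}~\cite{herpel} means that it is good for $R$ and that neither $\bX/\Z R$ nor $\bX^\vee/\Z R^\vee$ has $p$-torsion. Fix positive roots $R^+$, let $B \supset T$ be the Borel subgroup with roots $-R^+$, and put $\fn = \bigoplus_{\alpha \in R^+} \fg_{-\alpha}$. We write $\mu \le \lambda$ when $\lambda - \mu \in \Z_{\ge 0} R^+$. Only finitely many dominant weights lie below a given one.

If an affine algebraic group $H$ over $\bk$ acts on a variety $Y$, we denote by $\sK^H(Y)$ the Grothendieck group of equivariant coherent sheaves. We use two basic properties~\cite[Theorems~2.7 and~4.1]{thomason}.
\begin{itemize}
\item[(K1)] For a closed $H$-stable subvariety $Y' \subset Y$, the sequence
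\[
\sK^H(Y') \to \sK^H(Y) \to \sK^H(Y \smallsetminus Y') \to 0
\]
is exact.
\item[(K2)] If $Y$ is an $H$-module, the pullback map $\sK(H) \to \sK^H(Y)$ is bijective.
\end{itemize}
If $P \supset B$ is a parabolic subgroup with Weyl group $W_P$, the formal character $\ch$ identifies $\sK(P_\bk)$ with $\Z[\bX]^{W_P}$, for both fields~\cite[II.5.8]{jantzen}.

\subsection{Nilpotent orbits}
\label{ss:orbits}

Label the nilpotent orbits $\scO_1^\bk, \dots, \scO_r^\bk$ in such a way that $\BC(\scO_j^\ovK) = \scO_j^\F$. For a cocharacter $\varphi \in \bX^\vee$, let $\fg = \bigoplus_i \fg(i)$ be the grading it defines. Let $P$ and $M$ be the parabolic and Levi subgroups with Lie algebras $\bigoplus_{i \ge 0} \fg(i)$ and $\fg(0)$, and put $\fu = \bigoplus_{i \ge 2} \fg(i)$. All of these are defined over $\O$. We need the following facts about cocharacters \emph{associated} with nilpotent elements, in the sense of~\cite[\S5.3]{jantzen-nilp}.
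\begin{itemize}
\item[(N1)] The scheme-theoretic centralizer $Z_{G_\bk}(y)$ of a nilpotent element $y \in \fg_\bk$ is smooth (\cite[Proposition~4.2]{mt}, together with~\cite[Theorem~5.2]{herpel}).
\item[(N2)] If $\varphi$ is associated with $y$, then $y \in \fg(2)_\bk$, the orbit $P_\bk \cdot y$ is dense in $\fu_\bk$, and $Z_{G_\bk}(y) \subset P_\bk$. The projection $P_\bk \to M_\bk$ restricts to a retraction $Z_{G_\bk}(y) \to Z_{M_\bk}(y)$ whose kernel is the unipotent radical~\cite[\S\S5.9--5.11]{jantzen-nilp}.
\item[(N3)] For each $j$ there is a cocharacter $\varphi_j \in \bX^\vee$ that, for both fields $\bk$, is associated with an element of $\scO_j^\bk$ (\cite[\S\S5.2--5.3]{jantzen-nilp}; see also~\cite[\S2]{premet}).
\end{itemize}
To be explicit about (N3), a Bala--Carter label is represented by sets of simple roots $I' \subset I$. One can take the linear combination of the coroots of $I$ that pairs to $0$ with $I'$ and to $2$ with $I \smallsetminus I'$.

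Replacing $\varphi_j$ by a $W$-conjugate, we assume that it is antidominant. Denote the corresponding objects by $\fg_j(i)$, $P_j$, $M_j$, $\fu_j$, and put $W_j = W_{P_j}$. Then $P_j \supset B$ and $\fu_j \subset \fn$. The adjoint action defines a proper morphism of $\O$-schemes
\[
\pi_j : G \times^{P_j} \fu_j \to \fg.
\]

\begin{lem}\label{lem:resolution}
Over $\bk$, the map $\pi_j$ has image $\overline{\scO_j}$ and is an isomorphism over $\scO_j$. The set $\scO_j \cap \fu_j$ is the open $P_j$-orbit in $\fu_j$, and $\varphi_j$ is associated with every element of $\scO_j \cap \fg_j(2)$.
\end{lem}

\begin{proof}
Choose $y \in \scO_j$ as in (N3), with centralizer $Z$. By (N1) and (N2), the orbit maps identify $G/Z$ with $\scO_j$, and $P_j/Z$ with the open subset $P_j \cdot y \subset \fu_j$. So $\pi_j$ maps the dense open subset $G \times^{P_j} (P_j \cdot y)$ isomorphically onto $\scO_j$. The complement of this subset is $G$-stable and has smaller dimension, so its image misses $\scO_j$. This proves all but the last claim.

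Write an element of $\scO_j \cap \fg_j(2)$ as $um \cdot y$, with $m \in M_j$ and $u$ in the unipotent radical of $P_j$. It equals its component of degree $2$, which is $m \cdot y$. Since $m$ centralizes $\varphi_j$, the last claim follows.
\end{proof}

In particular $\dim \scO_j^\bk$ does not depend on $\bk$. We may therefore number the orbits so that $\dim \scO_1^\bk \le \dots \le \dim \scO_r^\bk$ for both fields.

\subsection{The nilpotent cone and perverse-coherent sheaves}
\label{ss:pcoh}

Let $\cN_\bk \subset \fg_\bk$ be the nilpotent cone, and let $\pi : \tcN_\bk = (G \times^B \fn)_\bk \to \cN_\bk$ be the Springer resolution. A weight $\lambda \in \bX$, viewed as a character of $B$, gives a line bundle $\cO_\tcN(\lambda)$. Define an additive map
\[
a_\bk : \Z[\bX] \to \sK^G(\cN)_\bk, \qquad a_\bk(e^\lambda) = [\pi_* \cO_\tcN(\lambda)].
\]

The bijection~\eqref{eqn:lv} is defined by comparing two parametrizations of the simple perverse-coherent sheaves on $\cN_\bk$. The following statement, which concerns one field at a time, contains that definition and all we need to know about these objects.

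\begin{thm}[Bezrukavnikov, Achar]\label{thm:pcoh}
The simple perverse-coherent sheaves are bounded complexes $\cL_\lambda^\bk$ of equivariant coherent sheaves on $\cN_\bk$, indexed by $\lambda \in \bX^+$, with the following properties.
\begin{enumerate}
\item\label{it:basis} The classes $[\cL^\bk_\lambda]$ form a $\Z$-basis of $\sK^G(\cN)_\bk$.
\item\label{it:triangular} For $\lambda \in \bX^+$ we have $a_\bk(e^\lambda) \in [\cL^\bk_\lambda] + \sum_{\mu < \lambda} \Z [\cL^\bk_\mu]$.
\item\label{it:ic} The support of $\cL_\lambda^\bk$ is the closure of an orbit $\scO_\lambda^\bk$. Away from the boundary of that orbit, $\cL_\lambda^\bk$ is the direct image of an irreducible equivariant vector bundle $\cV_\lambda^\bk$ on $\scO_\lambda^\bk$, placed in degree $\frac12 \codim_{\cN} \scO_\lambda^\bk$. The resulting map~\eqref{eqn:lv} is a bijection.
\end{enumerate}
\end{thm}

See~\cite[Corollaries~3 and~4]{bez},~\cite[Proposition~6.1 and Theorem~6.2]{achar-pcoh} and~\cite[\S4]{ab}. In positive characteristic the results are stated with an extra grading, which we forget, and under a simple connectedness hypothesis. As noted in~\cite[\S2.3]{ahr}, the latter is harmless. Indeed, $G_\F$ is the quotient of a group with simply connected derived subgroup by a finite central subgroup of order prime to $p$, and $G_\F$-equivariant sheaves form the direct factor on which this subgroup acts trivially.

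\section{The support filtration}
\label{sec:filtration}

In \S\S\ref{ss:formula}--\ref{ss:span} we work over one field $\bk \in \{\ovK,\F\}$.

\subsection{A character formula}
\label{ss:formula}

Let $P \supset B$ be any parabolic subgroup, and let $\fu \subset \fn$ be any $P$-stable subspace. Denote by $m : G \times^P \fu \to \cN$ the action map, and by $\cE_P(E)$ the vector bundle on $G \times^P \fu$ attached to a $P$-module $E$. Set
\[
\kappa_\fu = \prod_{\alpha \in R^+,\ \fg_{-\alpha} \not\subset \fu} (1 - e^\alpha) \quad \in \Z[\bX].
\]

\begin{lem}\phantomsection\label{lem:formula}
\begin{enumerate}
\item\label{it:koszul} For any $P$-module $E$ we have $[m_* \cE_P(E)] = a(\kappa_\fu \ch E)$.
\item\label{it:winv} For any $\lambda \in \bX$ and $w \in W$ we have $a(e^{w\lambda}) = a(e^\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the commutative square
\[
\begin{tikzcd}
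G \times^B \fu \ar[r, hook] \ar[d, "q"'] & \tcN \ar[d, "\pi"] \\
G \times^P \fu \ar[r, "m"] & \cN.
\end{tikzcd}
\]
Let $N$ be a $B$-module, and $\cE_B(N)$ the corresponding bundle on $G \times^B \fu$. The Koszul resolution of $\cO_\fu$ on $\fn$ has terms $\bigwedge^i (\fn/\fu)^* \otimes \cO_\fn$, and $\sum_i (-1)^i \ch \bigwedge^i (\fn/\fu)^* = \kappa_\fu$. Since every $B$-module is filtered by characters, going around the top of the square gives
\begin{equation}\label{eqn:koszul}
[m_* q_* \cE_B(N)] = a(\kappa_\fu \ch N).
\end{equation}
The map $q$ is obtained from $G/B \to G/P$ by flat base change, so the cohomology sheaves of $q_* \cE_B(N)$ are the bundles $\cE_P(R^i \ind_B^P N)$~\cite[I.5.19]{jantzen}. If $N$ is the restriction of a $P$-module $E$, then $R\ind_B^P N = E$ by Kempf's vanishing theorem and the tensor identity. This proves~\eqref{it:koszul}.

For~\eqref{it:winv} it suffices to treat the case $w = s_\alpha$, where $\alpha$ is simple and $\langle \lambda, \alpha^\vee \rangle \ge 0$. Take for $P$ the minimal parabolic subgroup attached to $\alpha$, and for $\fu$ the Lie algebra of its unipotent radical, so that $\kappa_\fu = 1 - e^\alpha$. By~\cite[II.5.2]{jantzen}, $R\ind_B^P \lambda$ is concentrated in degree $0$, with character $e^\lambda + e^{\lambda - \alpha} + \dots + e^{s_\alpha \lambda}$. Computing $[m_* q_* \cE_B(\lambda)]$ first by~\eqref{eqn:koszul} and then by~\eqref{it:koszul}, we find
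\[
a(e^\lambda - e^{\lambda + \alpha})
= a\bigl( (1 - e^\alpha)(e^\lambda + e^{\lambda - \alpha} + \dots + e^{s_\alpha\lambda}) \bigr)
= a(e^{s_\alpha \lambda} - e^{\lambda + \alpha}). \qedhere
\]
\end{proof}

\subsection{Spanning the filtration}
\label{ss:span}

For each $j$ choose a point $y_j^\bk \in \scO_j^\bk \cap \fg_j(2)_\bk$, and let $Z_j^\bk \subset (P_j)_\bk$ be its centralizer. Taking the fiber at this point identifies $\sK^G(\scO_j)_\bk$ with $\sK(Z_j^\bk)$. Restriction of representations gives a map
\[
\res_j^\bk : \Z[\bX]^{W_j} = \sK((P_j)_\bk) \to \sK(Z_j^\bk).
\]

\begin{lem}\label{lem:surj}
The map $\res_j$ is surjective.
\end{lem}

\begin{proof}
It is the composition $\sK(P_j) \to \sK^{P_j}(\fu_j) \to \sK^{P_j}(P_j/Z_j) = \sK(Z_j)$. The first arrow is bijective by (K2). The second is surjective by (K1), because $P_j/Z_j$ is open in $\fu_j$.
\end{proof}

The union $\cN_{\le j} = \scO_1 \cup \dots \cup \scO_j$ is closed in $\cN$. Let $\sF_j^\bk$ be the image of $\sK^G(\cN_{\le j})_\bk$ in $\sK^G(\cN)_\bk$, with $\sF_0^\bk = 0$. Put
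\[
\bX_j^\bk = \{ \lambda \in \bX^+ \mid \scO_\lambda^\bk = \scO_j^\bk \}, \qquad
\kappa_j = \kappa_{\fu_j}, \qquad
\epsilon_j = (-1)^{\frac12 \codim_{\cN} \scO_j}.
\]
Note that $\kappa_j$ and $\epsilon_j$ do not depend on $\bk$.

\begin{lem}\label{lem:filtration}
The classes $[\cL_\lambda]$ with $\lambda \in \bX_1 \cup \dots \cup \bX_j$ form a basis of $\sF_j$. There is a surjection $\rho_j : \sF_j \to \sK(Z_j)$ with kernel $\sF_{j-1}$ such that
\begin{enumerate}
\item\label{it:rho-simple} $\rho_j [\cL_\lambda] = \epsilon_j [L_\lambda]$ for $\lambda \in \bX_j$;
\item\label{it:rho-res} $a(\kappa_j f) \in \sF_j$ and $\rho_j(a(\kappa_j f)) = \res_j(f)$ for $f \in \Z[\bX]^{W_j}$.
\end{enumerate}
\end{lem}

\begin{proof}
The orbit $\scO_j$ is closed in the open set $U = \cN \smallsetminus \cN_{\le j-1}$. Let
\[
\iota : \sK(Z_j) = \sK^G(\scO_j) \to \sK^G(U)
\]
be the direct image map. By (K1), restriction to $U$ identifies $\sK^G(\cN)/\sF_{j-1}$ with $\sK^G(U)$, and $\sF_j/\sF_{j-1}$ with the image of $\iota$.

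By Theorem~\ref{thm:pcoh}\eqref{it:ic}, the $[L_\lambda]$ with $\lambda \in \bX_j$ form a basis of $\sK(Z_j)$, and for these $\lambda$ we have $[\cL_\lambda]|_U = \epsilon_j \, \iota[L_\lambda]$. By induction on $j$, the classes in the statement therefore span $\sF_j$. They are linearly independent by Theorem~\ref{thm:pcoh}\eqref{it:basis}, so they form a basis and $\iota$ is injective. Define $\rho_j(c) = \iota^{-1}(c|_U)$. Then~\eqref{it:rho-simple} holds.

Let $E$ be a $P_j$-module. We have $a(\kappa_j \ch E) = [\pi_{j*} \cE_{P_j}(E)]$ by Lemma~\ref{lem:formula}\eqref{it:koszul}. Since $\overline{\scO_j} \cap U = \scO_j$, Lemma~\ref{lem:resolution} shows that the restriction of this class to $U$ is $\iota[E|_{Z_j}]$. This proves~\eqref{it:rho-res}.
\end{proof}

Lemmas~\ref{lem:surj} and~\ref{lem:filtration} give, by induction on $j$, the key formula
\begin{equation}\label{eqn:span}
\sF_j^\bk = a_\bk \Bigl( \sum_{i \le j} \kappa_i \, \Z[\bX]^{W_i} \Bigr).
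\end{equation}
The subgroup of $\Z[\bX]$ on the right-hand side is the same for both fields.

\subsection{Comparison of the two fields}
\label{ss:compare}

Part~\eqref{it:same-orbits} of the next proposition is Theorem~\ref{thm:orbits}.

\begin{prop}\label{prop:compare}
For each $j$ the following hold.
\begin{enumerate}
\item\label{it:same-orbits} We have $\bX_j^\ovK = \bX_j^\F$. Denote this set by $\bX_j$.
\item\label{it:dj} There is a unique homomorphism $d_j : \sK(Z_j^\ovK) \to \sK(Z_j^\F)$ that satisfies $d_j \circ \res_j^\ovK = \res_j^\F$. It is an isomorphism.
\item\label{it:unique} Let $b : \Irr(Z_j^\ovK) \to \Irr(Z_j^\F)$ be an injective map such that $[b(V)]$ has nonzero coefficient in $d_j[V]$ for every $V$. Then $b(L_\lambda^\ovK) = L_\lambda^\F$ for all $\lambda \in \bX_j$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:pcoh}\eqref{it:basis}--\eqref{it:triangular}, the $a_\bk(e^\lambda)$ with $\lambda \in \bX^+$ form a basis of $\sK^G(\cN)_\bk$. Let
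\[
\theta : \sK^G(\cN)_\ovK \simto \sK^G(\cN)_\F
\]
be the isomorphism matching these two bases. By Theorem~\ref{thm:pcoh}\eqref{it:triangular},
\begin{equation}\label{eqn:theta}
\theta [\cL_\lambda^\ovK] \in [\cL_\lambda^\F] + \sum_{\mu < \lambda} \Z [\cL_\mu^\F].
\end{equation}
By Lemma~\ref{lem:formula}\eqref{it:winv}, the equality $\theta \circ a_\ovK = a_\F$ holds on all of $\Z[\bX]$. Hence~\eqref{eqn:span} implies that $\theta(\sF_j^\ovK) = \sF_j^\F$ for every $j$.

\eqref{it:same-orbits}~Let $\lambda \in \bigcup_{i \le j} \bX_i^\ovK$. Then $\theta[\cL_\lambda^\ovK]$ lies in $\sF_j^\F$, and by~\eqref{eqn:theta} it has coefficient $1$ on $[\cL_\lambda^\F]$. So $\lambda \in \bigcup_{i \le j} \bX_i^\F$ by Lemma~\ref{lem:filtration}. Exchanging the two fields gives the opposite inclusion. As this holds for all $j$, the claim follows.

\eqref{it:dj}~Via the maps $\rho_j$, the isomorphism $\sF_j^\ovK/\sF_{j-1}^\ovK \simto \sF_j^\F/\sF_{j-1}^\F$ induced by $\theta$ becomes an isomorphism $d_j : \sK(Z_j^\ovK) \simto \sK(Z_j^\F)$. We have $d_j \circ \res_j^\ovK = \res_j^\F$ by Lemma~\ref{lem:filtration}\eqref{it:rho-res}. Uniqueness follows from Lemma~\ref{lem:surj}.

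\eqref{it:unique}~For $\lambda \in \bX_j$, applying $\rho_j$ to~\eqref{eqn:theta} gives
\[
d_j [L_\lambda^\ovK] \in [L_\lambda^\F] + \sum_{\mu \in \bX_j,\ \mu < \lambda} \Z [L_\mu^\F].
\]
Thus $b(L_\lambda^\ovK) = L^\F_{\sigma(\lambda)}$ for an injective map $\sigma : \bX_j \to \bX_j$ with $\sigma(\lambda) \le \lambda$. If $\lambda$ were minimal with $\sigma(\lambda) \ne \lambda$, we would have $\sigma(\sigma(\lambda)) = \sigma(\lambda)$, contradicting injectivity. So $\sigma$ is the identity.
\end{proof}

\section{Balanced nilpotent sections and the decomposition map}
\label{sec:balanced}

From now on we fix $j$, and write $P$, $M$, $\fu$, $\fg(i)$ for $P_j$, $M_j$, $\fu_j$, $\fg_j(i)$. We will use Hensel's lemma in the following form: every $\F$-point of a smooth $\O$-scheme lifts to an $\O$-point.

\subsection{Sections and their centralizers}

The existence of balanced nilpotent sections is due to McNinch~\cite{mcninch}, and the smoothness of their centralizers to Hardesty~\cite{hardesty}. For conjugacy results see also~\cite[\S5]{cotner}. We include a direct proof of what we need.

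\begin{lem}\label{lem:section}
Let $x_j \in \fg(2)$ be any lift of an element of $\scO_j^\F \cap \fg(2)_\F$.
\begin{enumerate}
\item\label{it:sec-balanced} We have $x_{j,\ovK} \in \scO_j^\ovK$. In particular $x_j$ is a balanced nilpotent section.
\item\label{it:sec-smooth} The centralizers $Z_P(x_j)$ and $Z_M(x_j)$ are smooth over $\O$, and $Z_G(x_j) = Z_P(x_j)$.
\item\label{it:sec-conj} Any balanced nilpotent section $x$ with $x_\ovK \in \scO_j^\ovK$ is $G(\O)$-conjugate to $x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $o : P \to \fu$ be the map $g \mapsto g \cdot x_j$. Its differential at the identity, $\Lie(P) \to \fu$, is surjective over $\F$ by (N1) and Lemma~\ref{lem:resolution}. By Nakayama's lemma it is surjective over $\O$, and so over $\ovK$. By homogeneity $o$ is smooth on both geometric fibers. Since $P$ and $\fu$ are smooth over $\O$, it follows that $o$ is smooth. In particular $P_\ovK \cdot x_{j,\ovK}$ is open in $\fu_\ovK$, which proves~\eqref{it:sec-balanced}.

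It also follows that $Z_P(x_j) = o^{-1}(x_j)$ is smooth. The graded piece $\fg(0) \to \fg(2)$ of the differential is surjective too, so the same argument applies to $Z_M(x_j)$. Let $\mathfrak{a}$ be the ideal of $Z_P(x_j)$ in the coordinate ring of $Z_G(x_j)$. These two schemes have the same geometric fibers, by (N1), (N2) and Lemma~\ref{lem:resolution}, and $Z_P(x_j)$ is flat. Hence $\K \otimes_\O \mathfrak{a} = 0$ and $\F \otimes_\O \mathfrak{a} = 0$. Thus the finitely generated ideal $\mathfrak{a}$ is killed by a power of a uniformizer $\varpi$ and satisfies $\mathfrak{a} = \varpi \mathfrak{a}$. So $\mathfrak{a} = 0$, proving~\eqref{it:sec-smooth}.

Let $x$ be as in~\eqref{it:sec-conj}. By Lemma~\ref{lem:resolution}, the generic fiber of the proper $\O$-scheme $\pi_j^{-1}(x)$ is a single $\K$-point, which therefore extends to an $\O$-point. As $G(\O) \to (G/P)(\O)$ is surjective, we may assume after conjugation that $x \in \fu$. Then $x_\F \in \overline{\scO_j^\F}$. Because $x$ is balanced, the orbit of $x_\F$ has the same dimension as $\scO_j^\F$, so $x_\F \in \scO_j^\F \cap \fu_\F = P_\F \cdot x_{j,\F}$. The smooth $\O$-scheme $o^{-1}(x)$ thus has an $\F$-point, and hence an $\O$-point.
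\end{proof}

Fix such an $x_j$ and put $Z = Z_G(x_j)$. In~\S\ref{ss:span} we take $y_j^\bk = x_{j,\bk}$, so that $Z_j^\bk = Z_\bk$.

\subsection{The decomposition map}

Let $H$ be a flat affine group scheme of finite type over $\O$. Any $H_\ovK$-module $V$ is defined over a finite extension of $\K$. The ring of integers $\O'$ of this extension again has residue field $\F$, and $V \cong \ovK \otimes_{\O'} \Lambda$ for an $H_{\O'}$-module $\Lambda$ that is free of finite rank over $\O'$. By~\cite[Th\'eor\`eme~2]{serre}, the rule $[V] \mapsto [\F \otimes_{\O'} \Lambda]$ gives a well-defined homomorphism
\[
d_H : \sK(H_\ovK) \to \sK(H_\F),
\]
the \emph{decomposition map}. By construction it commutes with pullback along homomorphisms of such group schemes.

\begin{prop}\label{prop:d}
We have $d_Z = d_j$. In particular $d_Z$ is an isomorphism.
\end{prop}

\begin{proof}
Restricting to $T$ shows that $d_P$ is the identity map of $\Z[\bX]^{W_j}$. Restricting along $Z \subset P$ then gives $d_Z \circ \res_j^\ovK = \res_j^\F$. Now apply Proposition~\ref{prop:compare}\eqref{it:dj}.
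\end{proof}

\begin{rmk}\label{rmk:stop}
A simple module $S$ is a composition factor of $\Delta(S)$. So a bijection $b$ as in Proposition~\ref{prop:decomp} satisfies the hypothesis of Proposition~\ref{prop:compare}\eqref{it:unique}, and sends $L_\lambda^\ovK$ to $L_\lambda^\F$. To prove Theorem~\ref{thm:main} it only remains to show that $b$ exists.
\end{rmk}

\section{Standard modules and agreement of the bijections}
\label{sec:agreement}

Put $H = Z_M(x_j)$, a smooth affine group scheme over $\O$. By (N2), $H_\bk$ maps isomorphically onto the reductive quotient of $Z_\bk$. Restriction therefore identifies $\Irr(Z_\bk)$ with $\Irr(H_\bk)$, and $d_Z$ with $d_H$. By Proposition~\ref{prop:d}, $d_H$ is an isomorphism.

\subsection{The component group}

We use the following general fact~\cite[Proposition~3.1.3]{conrad}. Suppose that the geometric fibers of a smooth separated group scheme $H$ of finite presentation have reductive identity components. Then these components form an open and closed reductive subgroup scheme $H^\circ$, and $A = H/H^\circ$ is a separated \'etale group scheme of finite presentation. In general $A$ need not be finite.

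\begin{lem}\label{lem:components}
For $H = Z_M(x_j)$, the group scheme $A$ is finite and constant, of order prime to $p$.
\end{lem}

\begin{proof}
Since $\O$ is strictly henselian, $A$ is a finite disjoint union of copies of $\Spec \O$ and of spectra of finite extensions of $\K$. Thus $A$ is affine and flat, and $\Gamma = A(\O) = A(\F)$ is a subgroup of the finite group $A(\ovK)$. The map $d_A$ is restriction from $A(\ovK)$ to $\Gamma$, followed by the usual decomposition map of the finite group $\Gamma$. It is injective, because $d_H$ and the pullback map $\sK(A_\ovK) \to \sK(H_\ovK)$ are.

Restriction of class functions from $A(\ovK)$ to $\Gamma$ is therefore injective, so $\Gamma$ meets every conjugacy class of $A(\ovK)$. By Jordan's theorem, a finite group is not the union of the conjugates of a proper subgroup. Hence $\Gamma = A(\ovK)$, and $A$ is constant.

The source of $d_A$ has rank equal to the number of conjugacy classes of $\Gamma$. By Brauer's theorem, its target has rank equal to the number of classes of elements of order prime to $p$. So $\Gamma$ has no element of order $p$.
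\end{proof}

We now regard $A$ as a finite group. The reductive group $H^\circ$ is split, and its pairs consisting of a Borel subgroup and a maximal torus in it are conjugate under $H^\circ(\O)$, again because $\O$ is strictly henselian. So each element of $A$ has a representative in $H(\O)$ normalizing one fixed pair. In this way $A$ acts on the dominant weights of $H^\circ$, preserving the dominance order. Twisting by the representative of $\gamma \in A$ takes the Weyl module of highest weight $\nu$ to that of highest weight $\gamma\nu$, over $\O$ as well as over $\F$.

\subsection{Lifting standard modules}
\label{ss:standard}

Because $p \nmid |A|$, the $H_\F$-modules form a highest weight category~\cite[Theorem~3.7]{ahr-disconn}. We use two properties of its standard objects $\Delta(S)$, $S \in \Irr(H_\F)$. The first is a formal consequence of the highest weight structure, and the second holds by their construction in~\cite[\S3]{ahr-disconn}.
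\begin{itemize}
\item[(S1)] The module $\Delta(S)$ has top $S$ and endomorphism ring $\F$, and the classes $[\Delta(S)]$ form a basis of $\sK(H_\F)$.
\item[(S2)] The restriction of $\Delta(S)$ to $H^\circ_\F$ is a direct sum of Weyl modules whose highest weights lie in a single $A$-orbit.
\end{itemize}
Given Lemma~\ref{lem:components}, the next statement can also be deduced from~\cite[\S4]{ahr-disconn}. We prove it by lifting an idempotent, as in the theory of finite groups.

\begin{lem}\label{lem:lift}
For each $S \in \Irr(H_\F)$ there exists $V_S \in \Irr(H_\ovK)$ such that $d_H[V_S] = [\Delta(S)]$.
\end{lem}

\begin{proof}
By (S2) there is a direct sum $D$ of Weyl modules for $H^\circ$ over $\O$, with highest weights in one $A$-orbit, such that $D_\F \cong \Delta(S)|_{H^\circ_\F}$. Let $E = \ind_{H^\circ}^H D$. As an $H^\circ$-module, $E$ is the sum of the twists of $D$ by the elements of $A$, so it is again a sum of Weyl modules with highest weights in that orbit.

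A nonzero map from the Weyl module of highest weight $\nu$ to that of highest weight $\nu'$ forces $\nu \le \nu'$ in the dominance order of $H^\circ$, and is a scalar if $\nu = \nu'$. This is true over both $\O$ and $\F$. Distinct weights in an orbit of the finite group $A$ are incomparable. Hence $\F \otimes_\O \End_{H^\circ}(E) \simto \End_{H^\circ_\F}(E_\F)$. As $|A|$ is invertible in $\O$, taking $A$-invariants gives
\begin{equation}\label{eqn:end}
\F \otimes_\O \End_H(E) \simto \End_{H_\F}(E_\F).
\end{equation}

By the tensor identity $E_\F \cong \Delta(S) \otimes \F[A]$, which has $\Delta(S)$ as a direct summand since $p \nmid |A|$. The algebra $\End_H(E)$ is finite and free over the complete ring $\O$, so the corresponding idempotent lifts along~\eqref{eqn:end}. We obtain a direct summand $\Lambda$ of $E$ with $\Lambda_\F \cong \Delta(S)$. By~\eqref{eqn:end} and (S1), $\End_H(\Lambda)$ has rank $1$, so $\End_{H_\ovK}(\Lambda_\ovK) = \ovK$. Since $H_\ovK$-modules are semisimple, $V_S = \Lambda_\ovK$ is simple.
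\end{proof}

\subsection{Proof of Proposition~\ref{prop:decomp} and Theorem~\ref{thm:main}}

Balanced nilpotent sections exist for every orbit by Lemma~\ref{lem:section}\eqref{it:sec-balanced}. The other assertions are unchanged when $x$ is conjugated by an element of $G(\O)$, so by Lemma~\ref{lem:section}\eqref{it:sec-conj} we may assume that $x = x_j$.

The first part of Proposition~\ref{prop:decomp} follows from Lemmas~\ref{lem:section} and~\ref{lem:components}, and the second is Proposition~\ref{prop:d}. Since $d_H$ is an isomorphism, (S1) shows that the classes $[V_S] = d_H^{-1}[\Delta(S)]$ form a basis of $\sK(H_\ovK)$. They are classes of simple modules, so $S \mapsto V_S$ is a bijection $\Irr(H_\F) \simto \Irr(H_\ovK)$. Its inverse $b$ satisfies $d_Z[V] = [\Delta(b(V))]$, and by (S1) this condition determines $b$. This completes the proof of Proposition~\ref{prop:decomp}.

Finally, $[b(V)]$ has nonzero coefficient in $[\Delta(b(V))] = d_j[V]$. By Proposition~\ref{prop:compare}\eqref{it:unique}, we have $b(L_\lambda^\ovK) = L_\lambda^\F$ for all $\lambda \in \bX_j$. Together with Proposition~\ref{prop:compare}\eqref{it:same-orbits}, this proves Theorem~\ref{thm:main}. \qed

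\end{document}
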